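\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsfonts}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Sch}{\mathrm{Sch}}
\numberwithin{equation}{section}

\title[Schneider's conjecture and Lambert series]{On Schneider's conjecture\\ and the denominators of Lambert series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\chi$ be a ray class character of a totally real field and let $r>1$ be an
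integer such that $\chi$ is totally even if $r$ is odd, and totally odd if $r$ is
even. We attach to these data one explicit power series with algebraic
coefficients. For all but finitely many primes $p$, we show that it is meromorphic
on the open $p$-adic unit disc and that its residues at the primitive $p$-th roots
of unity give the value at $s=r$ of a $p$-adic $L$-function. Hence the $\chi$-part
of Schneider's conjecture holds at a place above $p$ if and only if the
coefficients of the series grow exponentially at that place.
\end{abstract}

\maketitle

\section{Introduction}

Let $L$ be a number field, let $p$ be an odd prime and let $r>1$ be an integer.
A conjecture of Schneider \cite{Sch}, denoted by $\Sch(L,p,r)$, predicts that the
$p$-adic regulator is injective on $K_{2r-1}(\cO_L) \otimes \Q_p$. It is the
analogue in higher weight of Leopoldt's conjecture. Nickel \cite{Ni} has shown that
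this conjecture, the $p$-adic Beilinson conjecture and the equivariant Iwasawa main
conjecture together imply the plus or minus $p$-part, according to the parity of
$r$, of the equivariant Tamagawa number conjecture (ETNC) at $s=r$ for Galois
CM-extensions.

For fixed $L$ and $p$, Iwasawa theory shows that $\Sch(L,p,r)$ holds for almost all
$r$. The reason is that a single power series governs all weights. In this article
we fix $r$ and construct a single power series that governs all primes outside an
explicit finite set.

Let $K$ be a totally real field and let $\chi$ be a ray class character of $K$ of
the parity specified in the abstract. Write $L^{\mathfrak c}(s,\chi)$ for its
$L$-function, smoothed at an auxiliary prime $\mathfrak c$. We study the series
\[
 \Lambda(T) = \sum_{k>r} \frac{B_k}{k!}\, L^{\mathfrak c}(r-k,\chi) \log(1+T)^{k-1}
 = \sum_{n \geq 0} c_n T^n,
\]
whose coefficients lie in $\Q(\chi)$. In \S\ref{subsec:poles} we show that, for
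every odd prime $p$ not below $\mathfrak c$, this series is meromorphic on the open
$p$-adic unit disc, and we compute all of its residues. Each is a multiple of the
$p$-adic $L$-value $L_p(r,\chi\omega^{1-r})$.

A dichotomy follows in \S\ref{subsec:local}. If the $\chi$-part of Schneider's
conjecture fails at a place above $p$, then $c_n$ has polynomial growth there. If it
holds, then $\limsup |c_n|^{1/n} = p^{1/(p-1)}$. Our estimates are uniform in $p$.
This allows us to prove in \S\ref{subsec:global} that the common denominator of
$c_0, \dots, c_n$ grows faster than every exponential if and only if
$\sum (\log p)/p$ diverges, where $p$ runs over the primes below a place at which
the $\chi$-part of the conjecture holds.

These results fall short of the conjectures that motivate them. They are criteria,
and they establish no new case of Schneider's conjecture, of the $p$-adic Beilinson
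conjecture or of the ETNC. Remark \ref{rem:limits} explains why the obvious attempt
to verify the criteria does not succeed.

Let us indicate the origin of the ingredients. The closest earlier work that we know
of concerns weight two. Garoufalidis and Zagier \cite{GZ} studied the denominators of
perturbative series of knots. In the work of Garoufalidis, Scholze, Wheeler and Zagier
\cite{GSWZ} on the Habiro ring, the $p$-adic dilogarithm occurs as the polar term of
a Frobenius-twisted logarithm of a $q$-Pochhammer symbol. Proposition
\ref{prop:Frobenius} below is an analogue of this for $L$-functions of totally real
fields in all weights $r>1$. It rests upon the measures of Deligne and Ribet
\cite{DR} and Cassou-Nogu\`es \cite{CN}. The use of a Frobenius equation to enlarge
a disc of convergence is due to Dwork; see Coleman \cite{Co} for the case of
polylogarithms.

\subsection*{Notation and conventions}
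The letter $p$ always denotes an odd prime. The absolute value on $\C_p$ satisfies
$|p| = p^{-1}$, and $\cO$ is the valuation ring of $\C_p$. We write $\omega$ for the
Teichm\"uller character. The Bernoulli numbers are defined by
$z/(e^z-1) = \sum_k B_k z^k/k!$. Throughout, $t$ stands for the formal power series
$\log(1+T)$.

\section{Analytic Preliminaries}

\subsection{Gauss norms}
For $f = \sum_n f_n T^n \in \C_p[[T]]$ and $0<\rho<1$ we put
$\|f\|_{\rho} := \sup_n |f_n| \rho^n$. This norm is multiplicative on the series that
converge for $|T| \leq \rho$. Let $\varphi$ be the substitution
$T \mapsto (1+T)^p-1$, so that $\varphi(t) = pt$. For an integer $s \geq 0$ we set
$\rho_s := p^{-1/p^s}$. Since $\|\varphi(T)\|_{\rho} = \max(\rho/p, \rho^p)$, we have
\begin{equation} \label{eqn:phi}
 \|\varphi f\|_{\rho} \leq \|f\|_{\rho}, \qquad
 \|\varphi f\|_{\rho_{s+1}} \leq \|f\|_{\rho_s}.
\end{equation}
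Moreover, $\varphi f$ converges for $|T| \leq \rho_{s+1}$ if $f$ converges for
$|T| \leq \rho_s$.

The series $t$ converges for $|T|<1$. Its zeros are simple, and they are the points
$\zeta-1$ with $\zeta$ a root of unity of $p$-power order. We have
\begin{equation} \label{eqn:log}
 \|t\|_{\rho_s} = p^{s-1}.
\end{equation}
Indeed, the upper bound follows from $\|t\|_{\rho_0} = p^{-1}$, the identity
$t = p^{-s}\varphi^s(t)$ and \eqref{eqn:phi}. The coefficient of $T^{p^s}$ gives the
lower bound.

We define the Gregory coefficients $\gamma_n \in \Q$ by
\[
 \frac{1}{t} - \frac{1}{T} = \sum_{n \geq 0} \gamma_n T^n.
\]

\begin{lemma} \label{lem:coefficients}
Let $k, n \geq 0$ be integers.
\begin{enumerate}
 \item We have $|B_k/k!| \leq p^{k/(p-1)}$.
 \item We have $|\gamma_n| \leq p^{(n+1)/(p-1)}$, with equality if $p-1$ divides $n+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $\pi \in \cO$ with $\pi^{p-1} = -p$. Since $\mathrm{ord}_p((j+1)!) \leq j/(p-1)$,
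the series $(e^{\pi y}-1)/(\pi y)$ belongs to $1 + y\cO[[y]]$. So does its inverse,
which proves (1).

Substituting $T = \pi y$ in $t/T$ gives $\sum_j (-\pi y)^j/(j+1)$. We have
$\mathrm{ord}_p(j+1) \leq j/(p-1)$, with equality only for $j=0$ and $j=p-1$. This
series therefore has integral coefficients and reduces to $1-y^{p-1}$. Its inverse
$1 + \sum_n \gamma_n \pi^{n+1} y^{n+1}$ has integral coefficients and reduces to
$\sum_i y^{(p-1)i}$. This proves (2).
\end{proof}

\subsection{Continuation by Frobenius}
Let $r$ and $d$ be positive integers. Let $P \in 1 + X\cO[X]$ have degree at most $d$
and write $P(X)^{-1} = \sum_{j \geq 0} e_j X^j$.

\begin{lemma} \label{lem:continuation}
Suppose that $\Phi \in T\C_p[[T]]$ converges for $|T| \leq \rho_0$ and that
$H := P(p^{-r}\varphi)\Phi$ converges for $|T|<1$. Then $\Phi$ converges for $|T|<1$,
and for each $s \geq 1$ we have
\[
 \|\Phi\|_{\rho_s} \leq p^{r(s+d-1)} \max\left(\|H\|_{\rho_s}, \|\Phi\|_{\rho_0}\right).
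\]
If $\zeta$ is a root of unity of order $p^s$, then
\[
 \Phi(\zeta-1) = \sum_{j=0}^{s-1} e_j p^{-rj} H(\zeta^{p^j}-1).
\]
\end{lemma}

\begin{proof}
The $e_j$ lie in $\cO$, and there are $f_s, \dots, f_{s+d-1} \in \cO$ such that
\[
 1 = P(X) \sum_{j=0}^{s-1} e_j X^j + \sum_{j=s}^{s+d-1} f_j X^j.
\]
We substitute $X = p^{-r}\varphi$ and apply both sides to $\Phi$. This gives
\[
 \Phi = \sum_{j=0}^{s-1} e_j p^{-rj} \varphi^j H
 + \sum_{j=s}^{s+d-1} f_j p^{-rj} \varphi^j \Phi.
\]
Every term on the right converges for $|T| \leq \rho_s$, and \eqref{eqn:phi} yields
the estimate. As $s$ is arbitrary, $\Phi$ converges for $|T|<1$. Finally, for
$j \geq s$ the value of $\varphi^j\Phi$ at $\zeta-1$ is $\Phi(0)=0$.
\end{proof}

\section{The Lambert series}

\subsection{Setup and notation}
Let $K$ be a totally real field of degree $d$ and let $r>1$ be an integer. Let $\chi$
be a primitive ray class character of $K$ with values in a number field $E$. We
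assume that $\chi$ has sign $(-1)^{r-1}$ at every real place, and we extend $\chi$ by
zero to the ideals that are not coprime to its conductor. We put
\[
 C := r(d+1).
\]
Fix a prime $\mathfrak c$ of $K$ that does not divide the conductor, let $N$ be its
norm, and set
\[
 L^{\mathfrak c}(s,\chi) := (1-\chi(\mathfrak c)N^{1-s}) L(s,\chi).
\]
By the theorem of Klingen and Siegel, the number $\ell_n := L^{\mathfrak c}(-n,\chi)$
belongs to $E$ for every integer $n \geq 0$.

\begin{definition}
The \emph{Lambert series} attached to $\chi$, $r$ and $\mathfrak c$ is
\[
 \Lambda(T) := \sum_{k>r} \frac{B_k}{k!}\, \ell_{k-r}\, t^{k-1}
 = \sum_{n \geq 0} c_n T^n \in E[[T]].
\]
\end{definition}

\begin{remark}
The name has the following explanation, which is not used in any proof. Write
$L^{\mathfrak c}(s,\chi) = \sum_m a_m m^{-s}$. The usual Mellin transform argument
(see \cite{Za}) gives the asymptotic expansion
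\[
 \sum_{m \geq 1} \frac{a_m m^{1-r}}{e^{mz}-1} \sim
 \sum_{k \geq 0} \frac{B_k}{k!}\, L^{\mathfrak c}(r-k,\chi)\, z^{k-1}
 \qquad (z \to 0^+).
\]
Its polar term is $L^{\mathfrak c}(r,\chi)/z$, and $\Lambda$ arises by discarding the
terms with $k \leq r$.
\end{remark}

\subsection{$p$-adic $L$-functions}
Let $\Sigma$ be the set of finite places of $E$ that do not divide $2N$. For
$v \in \Sigma$ of residue characteristic $p$ we embed $E$ into $\C_p$ by means of $v$
and denote the resulting absolute value by $|\cdot|_v$. We put
\[
 P_p(X) := \prod_{\mathfrak p \mid p} \left(1 - \chi(\mathfrak p) X^{f_{\mathfrak p}}\right),
\]
where $f_{\mathfrak p}$ is the residue degree of the prime $\mathfrak p$ of $K$. This
polynomial has degree at most $d$.

Deligne and Ribet \cite{DR} and Cassou-Nogu\`es \cite{CN} have constructed an
$\cO$-valued measure on the ray class group whose image $\mu_v$ on $\Z_p^{\times}$
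under the norm satisfies
\begin{equation} \label{eqn:moments}
 \int_{\Z_p^{\times}} x^n \, d\mu_v(x) = P_p(p^n)\, \ell_n \qquad (n \geq 0).
\end{equation}
We normalize $p$-adic $L$-functions as in \cite{Ni}, so that
$L_p(-n,\chi\omega^{1-r}) = P_p(p^n) L(-n,\chi)$ for positive $n \equiv -r \bmod (p-1)$.
Letting such $n$ tend to $-r$ in $\Z_p$, we obtain
\begin{equation} \label{eqn:Lv}
 \cL_v := \int_{\Z_p^{\times}} x^{-r} \, d\mu_v(x)
 = (1-\chi(\mathfrak c)N^{1-r})\, L_p(r,\chi\omega^{1-r}).
\end{equation}
The first factor on the right is non-zero because $r>1$.

\subsection{The poles of the Lambert series} \label{subsec:poles}
We fix $v \in \Sigma$ and put $\Phi := t\Lambda$.

\begin{prop} \label{prop:Frobenius}
The series $\Phi$ converges for $|T| \leq \rho_0$, and $\|\Phi\|_{\rho_0} \leq 1$.
The series $H := P_p(p^{-r}\varphi)\Phi$ has the following properties.
\begin{enumerate}
 \item It converges for $|T|<1$, and $\|H\|_{\rho_s} \leq p^{rs}$ for all $s \geq 1$.
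 \item We have $H(\zeta-1) = -\cL_v$ for every root of unity $\zeta \neq 1$ of
 $p$-power order.
\end{enumerate}
\end{prop}

\begin{proof}
For $n \in \Z$ let $m_n := \int x^n d\mu_v(x) \in \cO$. If $n \geq 1$, then $P_p(p^n)$
is a unit, so that $\ell_n \in \cO$ by \eqref{eqn:moments}. By Lemma
\ref{lem:coefficients} (1) and \eqref{eqn:log}, the term of index $k$ in
\[
 \Phi = \sum_{k>r} \frac{B_k}{k!}\, \ell_{k-r}\, t^k
\]
has $\rho_0$-norm at most $p^{k/(p-1)-k}$. As $p$ is odd, the first claim follows.

Since $\varphi(t^k) = p^k t^k$, equation \eqref{eqn:moments} gives
\begin{equation} \label{eqn:H}
 H = \sum_{k>r} \frac{B_k}{k!}\, m_{k-r}\, t^k.
\end{equation}
For $x \in \Z_p^{\times}$ the series $((1+T)^x-1)/T$ is a unit in $\Z_p[[T]]$, and the
coefficients of its inverse are continuous functions of $x$. Integrating coefficient
by coefficient, we may therefore define
\[
 U := \int_{\Z_p^{\times}} \frac{x^{1-r}\, T}{(1+T)^x-1} \, d\mu_v(x) \in \cO[[T]].
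\]
As formal power series, we have $(1+T)^x = e^{xt}$ and hence
\[
 \frac{t}{T}\, U = \int_{\Z_p^{\times}} x^{-r} \frac{xt}{e^{xt}-1} \, d\mu_v(x)
 = \sum_{k \geq 0} \frac{B_k}{k!}\, m_{k-r}\, t^k.
\]
Only finitely many $k$ contribute to a given power of $T$, so sum and integral may be
interchanged here. Comparing with \eqref{eqn:H}, we find that
\begin{equation} \label{eqn:key}
 H = \frac{t}{T}\, U - \sum_{k=0}^{r} \frac{B_k}{k!}\, m_{k-r}\, t^k.
\end{equation}
The right-hand side converges for $|T|<1$. By \eqref{eqn:log}, its first term has
$\rho_s$-norm at most $p^{s-1}/\rho_s \leq p^s$. The term of index $k$ has
$\rho_s$-norm at most $p^{k/(p-1)+k(s-1)} \leq p^{rs}$. This proves (1).

At $T = \zeta-1 \neq 0$ we have $t=0$. Only the term of index $0$ in \eqref{eqn:key}
survives, and it contributes $-m_{-r} = -\cL_v$. This proves (2).
\end{proof}

\begin{theorem} \label{thm:poles}
Let $v \in \Sigma$. Then $\Lambda$ is the expansion at $T=0$ of a meromorphic function
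on the disc $|T|<1$. Its poles are simple and lie among the points $\zeta-1$, where
$\zeta \neq 1$ is a root of unity of $p$-power order. If $\zeta$ has order $p^s$, then
\[
 \mathop{\mathrm{Res}}_{T=\zeta-1} \Lambda(T) \frac{dT}{1+T}
 = - \cL_v \sum_{N\mathfrak a \,\mid\, p^{s-1}} \frac{\chi(\mathfrak a)}{N\mathfrak a^{r}},
\]
where $\mathfrak a$ runs over integral ideals of $K$. In particular, the residue is
$-\cL_v$ if $s=1$.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:Frobenius} we may apply Lemma \ref{lem:continuation} with
$P = P_p$. Thus $\Phi$ converges for $|T|<1$, and for $s \geq 1$ we have
\begin{equation} \label{eqn:Phi-bound}
 \|\Phi\|_{\rho_s} \leq p^{r(2s+d-1)} \leq p^{Cs}.
\end{equation}
Since $\Phi(0)=0$ and the zeros of $t$ are simple, $\Lambda = \Phi/t$ is meromorphic
with poles as described. As $dt = dT/(1+T)$, the residue in question equals
\[
 \Phi(\zeta-1) = -\cL_v \sum_{j=0}^{s-1} e_j p^{-rj}.
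\]
Expanding $P_p(X)^{-1}$ shows that $e_j = \sum_{N\mathfrak a = p^j} \chi(\mathfrak a)$.
\end{proof}

\subsection{Simultaneous approximation}
The sequences $(c_n)$ and $(\gamma_n)$ and the constant $C$ in the next result do not
depend on $v$.

\begin{theorem} \label{thm:approximation}
For every $v \in \Sigma$ and every $n \geq 0$ we have
\[
 |c_n + \cL_v \gamma_n|_v \leq p^{\,2C + n/(p(p-1))}.
\]
If $p-1$ divides $n+1$, then $|\cL_v + c_n/\gamma_n|_v \leq p^{\,2C-n/p}$.
\end{theorem}

\begin{proof}
Put $R := p^{-1/(p(p-1))}$, so that $\rho_1 < R < \rho_2$. The zeros of $t$ in the
disc $|T|<R$ are the points $\zeta-1$ with $\zeta^p=1$. The series
\[
 \Psi := \Phi + \cL_v (1 - t/T)
\]
vanishes at $T=0$, and by Theorem \ref{thm:poles} it also vanishes at the others.
Hence
\[
 \Psi/t = \sum_{n \geq 0} (c_n + \cL_v\gamma_n) T^n
\]
converges for $|T|<R$. Let $\rho_1 \leq \rho < R$. Then
$\|\Psi\|_{\rho} \leq \|\Psi\|_{\rho_2} \leq p^{2C}$ by \eqref{eqn:Phi-bound} and
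\eqref{eqn:log}, whereas $\|t\|_{\rho} \geq \|t\|_{\rho_1} = 1$. It follows that
$|c_n + \cL_v\gamma_n|_v \leq p^{2C}\rho^{-n}$. Letting $\rho$ tend to $R$ gives the
first claim. The second follows on dividing by $\gamma_n$ and using Lemma
\ref{lem:coefficients} (2).
\end{proof}

\section{An application to Schneider's conjecture}

\subsection{The criterion at one prime} \label{subsec:local}
We say that $v \in \Sigma$ is \emph{good} if $L_p(r,\chi\omega^{1-r}) \neq 0$ for the
embedding given by $v$. By \eqref{eqn:Lv} this means that $\cL_v \neq 0$. It is shown
in \cite[\S 4.5]{Ni} that this non-vanishing is equivalent to the $\chi$-part of
Schneider's conjecture, that is, to the injectivity of the $p$-adic regulator on the
$\chi$-part of $K_{2r-1}$.

Two cases deserve mention. In both we may take $E=\Q$. If $r$ is odd and $\chi$ is
trivial, then $p$ is good if and only if $\Sch(K,p,r)$ holds. If $r$ is even and
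$\chi$ is the character of a quadratic CM-extension $L/K$, then $p$ is good if and
only if $\Sch(L,p,r)$ holds, because $K_{2r-1}(\cO_K)$ is finite.

For $n \geq 0$ let $s_p(n)$ be the least integer $s \geq 1$ with $p^s \geq n+1$.

\begin{lemma} \label{lem:upper}
Let $v \in \Sigma$ and $n \geq 0$.
\begin{enumerate}
 \item If $p > n+2$, then $|c_n|_v \leq 1$.
 \item We always have $|c_n|_v \leq p^{\,C s_p(n) + 1 + n/(p-1)}$.
 \item If $v$ is not good, then $|c_n|_v \leq p^{\,C s_p(n) + 1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Only the indices $k \leq n+1$ contribute to $c_n$. If $p>n+2$, then $B_k/k!$ and
$\ell_{k-r}$ are integral for these $k$, and so are the coefficients of $t$ up to
degree $n$. This proves (1).

Let $s = s_p(n)$. By \eqref{eqn:Phi-bound}, the coefficients of $\Phi$ up to degree
$n+1$ have absolute value at most $p^{Cs}\rho_s^{-n-1} \leq p^{Cs+1}$. Now (2) follows
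from $\Lambda = (\Phi/T)(T/t)$ and Lemma \ref{lem:coefficients} (2).

If $\cL_v=0$, then $\Lambda$ has no poles by Theorem \ref{thm:poles}, and so it
converges for $|T|<1$. Hence
$\|\Lambda\|_{\rho_s} = \|\Phi\|_{\rho_s}/\|t\|_{\rho_s} \leq p^{Cs}$, which gives (3).
\end{proof}

\begin{theorem} \label{thm:local}
For $v \in \Sigma$ the following conditions are equivalent.
\begin{enumerate}
 \item The place $v$ is good.
 \item The radius of convergence of $\Lambda$ at $v$ is $p^{-1/(p-1)}$.
 \item The sequence $|c_n|_v$ is not bounded by a polynomial in $n$.
 \item There is an integer $n$ such that $|c_n|_v > p^{\,C s_p(n)+1}$.
\end{enumerate}
If they hold, then for all sufficiently large $n \equiv -1 \bmod (p-1)$ we have
\begin{equation} \label{eqn:exact}
 |c_n|_v = |\cL_v|_v \; p^{(n+1)/(p-1)}.
\end{equation}
\end{theorem}

\begin{proof}
Assume (1) and let $n \equiv -1 \bmod (p-1)$ be so large that
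$p^{2C-n/p} < |\cL_v|_v$. Then $|c_n/\gamma_n|_v = |\cL_v|_v$ by Theorem
\ref{thm:approximation}, and Lemma \ref{lem:coefficients} (2) gives \eqref{eqn:exact}.
Together with Lemma \ref{lem:upper} (2) and the inequality $p^{s_p(n)} \leq p(n+1)$,
this proves (2). Clearly (2) implies (3), and the same inequality shows that (3)
implies (4). Finally, (4) implies (1) by Lemma \ref{lem:upper} (3).
\end{proof}

\subsection{The criterion at all primes} \label{subsec:global}
For $v \in \Sigma$ let $w_v := [E_v:\Q_p]/[E:\Q]$. For $p \nmid 2N$ let $\delta(p)$ be
the sum of the $w_v$ over the good places above $p$, and put $\delta(p) := 0$ for the
remaining primes. We define
\[
 h_n := \sum_{v \in \Sigma} w_v \log \max(1, |c_0|_v, \dots, |c_n|_v).
\]
If $E=\Q$, then $h_n$ is the logarithm of the part prime to $2N$ of the common
denominator of $c_0, \dots, c_n$.

\begin{theorem} \label{thm:global}
There is a constant $C'$, depending only on $r$ and $d$, such that
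\[
 \frac{h_n}{n} \leq \sum_{p \leq n+2} \delta(p) \frac{\log p}{p-1} + C'
\]
for all $n \geq 1$. Moreover, we have
\[
 \liminf_{n \to \infty} \frac{h_n}{n} \geq \sum_{p} \delta(p) \frac{\log p}{p-1}.
\]
Hence $h_n/n$ tends to infinity if $\sum_p \delta(p)(\log p)/p$ diverges, and is
bounded otherwise.
\end{theorem}

\begin{proof}
The bounds in Lemma \ref{lem:upper} are non-decreasing in $n$, and
$\sum_{v \mid p} w_v = 1$. Therefore
\[
 h_n \leq n \sum_{p \leq n+2} \delta(p) \frac{\log p}{p-1}
 + \sum_{p \leq n+2} (C s_p(n)+1) \log p.
\]
For $p \leq n+2$ we have $s_p(n)\log p \leq 2\log(n+2)$. By Chebyshev's bound for the
number of primes, the last sum is $O(Cn)$ with an absolute implied constant. This
proves the first inequality.

Let $V$ be a finite set of good places. For $v \in V$ we apply \eqref{eqn:exact} to
the largest integer $n' \leq n$ with $n' \equiv -1 \bmod (p-1)$. As all summands of
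$h_n$ are non-negative, we obtain
\[
 h_n \geq n \sum_{v \in V} w_v \frac{\log p}{p-1} - O_V(1).
\]
Dividing by $n$ and then exhausting the good places gives the second inequality.
\end{proof}

\begin{corollary}
Let $K$ be totally real, let $r>1$ be odd and let $\chi$ be trivial. If $h_n/n$ is
unbounded, then $\Sch(K,p,r)$ holds for infinitely many primes $p$. If
$h_n \geq \varepsilon n \log n$ for some $\varepsilon>0$ and infinitely many $n$, then
it holds for a set of primes of positive upper density.
\end{corollary}

\begin{proof}
Both claims follow from the first inequality of Theorem \ref{thm:global}. For the
second, note that by partial summation the sum of $(\log p)/(p-1)$ over the members
$p \leq n+2$ of a set of primes of density zero is $o(\log n)$.
\end{proof}

\begin{remark} \label{rem:limits}
Large denominators are usually forced by a rationality criterion of Borel--Dwork
type. Such a criterion requires a positive radius of convergence at the archimedean
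places. However, the functional equation shows that, for even $k$, the number
$|B_k \ell_{k-r}|/k!$ equals $(k!)^d e^{O(k)}$ at these places. So $\Lambda$ diverges
there, and we do not prove that $h_n/n$ is unbounded.
\end{remark}

\begin{example}
Let $K=\Q$, let $\chi$ be trivial and let $\mathfrak c = (2)$. Then
$\ell_n = (2^{n+1}-1)B_{n+1}/(n+1)$ for $n \geq 1$, and $\Sigma$ consists of all odd
primes. For odd $r>1$ we obtain
\[
 \Lambda = \sum_{k>r} \frac{(2^{k-r+1}-1)\, B_k\, B_{k-r+1}}{k!\,(k-r+1)}\,
 \log(1+T)^{k-1} \in \Q[[T]].
\]
By Theorem \ref{thm:local}, the conjecture $\Sch(\Q,p,r)$ holds if and only if the
power of $p$ in the denominators of this series grows faster than every polynomial.
For $r=3$ the series begins with $-t^3/2880 - t^5/241920$.
\end{example}

\end{document}
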